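\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Af}{\mathbf{A}_{\mathrm{fin}}}
\newcommand{\Ak}{\mathcal{A}_k}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\g}{\gamma}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mat}[4]{\begin{pmatrix}{#1}&{#2}\\{#3}&{#4}\end{pmatrix}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\n}{\mathtt{n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
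\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zhat}{\widehat{\Z}}

\begin{document}
\title[Locally supercuspidal newforms]{A short proof of the trace formula for locally supercuspidal newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knightly has computed the traces of Hecke operators on the span of the newforms having a prescribed supercuspidal component $\sigma_p$ at every prime $p$ dividing the level. His formula is fully explicit when each $\sigma_p$ has conductor $p^2$ or $p^3$. We give a short proof that does not quote any trace formula. The global step is one application of Stokes' theorem. The local step comes down to the fact that a finite tree has one more vertex than it has edges. We also recover his trace and dimension formulas for supercuspidals of arbitrary conductor.
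\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A newform $h$ of weight $k$ and level $N$ determines a representation $\pi_{h,p}$ of $\GL_2(\Q_p)$ for each prime $p$. Given a tuple $\widehat\sigma=(\sigma_p)_{p|N}$ of supercuspidal representations, let $S_k(\widehat\sigma)$ be the span of those $h$ with $\pi_{h,p}\cong\sigma_p$ for all $p|N$. Asymptotic counts for families of this kind are due to Weinstein \cite{W} and to Kim, Shin and Templier \cite{KST}.

In \cite{K}, Knightly found an exact formula for the trace of a Hecke operator on $S_k(\widehat\sigma)$, and evaluated all of its terms when $N=S^2T^3$ with $ST$ square-free. Knightly and Martin \cite{KM} have since obtained dimension formulas for larger odd conductor exponents without evaluating local orbital integrals. Their argument starts from the trace formula of \cite{K}, and it determines dimensions but not the traces of other Hecke operators. Our purpose is to prove the formula of \cite{K} directly.

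\subsection{Statement of the main result}

A supercuspidal representation of conductor $p^2$ is specified by a character $\nu$ of $\F_{p^2}^*$, and one of conductor $p^3$ by a pair $(t,\zeta)$ with $t\in\F_p^*$, together in each case with its central character $\w_p$. These parameters are recalled in \S\ref{local}. Our conventions, listed in \S\ref{notation}, agree with those of \cite{K}. We write $\psi(x)=e^{2\pi ix/p}$ for $x\in\F_p$, and $\delta(\cdot)$ for the indicator of a statement. Given a positive integer $\n$, set
\[\g_{M,r}=\mat0{-\n M}1{rM}.\]

\begin{theorem}[{\cite[Theorem 1.1]{K}}]\label{main}
Let $N=S^2T^3>1$ with $ST$ square-free, let $k>2$, and let $\w'$ be a Dirichlet character modulo $N$, of conductor dividing $ST$, with $\w'(-1)=(-1)^k$. For each $p|N$ let $\sigma_p$ be a supercuspidal representation of conductor $p^{\ord_p(N)}$ and central character $\w_p$. If $(\n,N)=1$, then
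\begin{multline*}
\n^{1-k/2}\tr(T_\n|S_k(\widehat\sigma))=\ol{\w'(\sqrt\n)}\,\frac{k-1}{12}\prod_{p|S}(p-1)\prod_{p|T}\frac{p^2-1}2\\
+\sum_{M|T}\Bigl(\frac12\Phi(\g_{M,0})+\sum_{1\le r<\sqrt{4\n/M}}\Phi(\g_{M,r})\Bigr),
\end{multline*}
where $\w'(\sqrt\n)=0$ if $\n$ is not a square, and for $\g=\g_{M,r}$,
\begin{equation}\label{Phi}
\Phi(\g)=\frac{2h(E)}{w_E2^{\w(d_E)}}\,\Phi_\infty(\g)\prod_{\ell|\Delta_\g N}\Phi_\ell(\g).
\end{equation}
Here $\Delta_\g$ is the discriminant of the characteristic polynomial $P_\g$. The field $E=\Q[\g]$ has class number $h(E)$, $w_E$ roots of unity, and discriminant $d_E$ with $\w(d_E)$ prime factors. Write $\Delta_\g=b_\g^2d_E$, and let $e_\ell$ be the ramification index of the prime $\ell$ in $E$. The factors are as follows.
\begin{enumerate}
\item $\Phi_\infty(\g)=-\sin((k-1)\theta_\g)/\sin\theta_\g$, where $\theta_\g\in(0,\pi)$ is the argument of an eigenvalue of $\g$.
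\item For $\ell\nmid N$,
\[\Phi_\ell(\g)=\begin{cases}|\Delta_\g|_\ell^{-1/2}&\text{if $\g$ is hyperbolic over $\Q_\ell$,}\\[2pt]
e_\ell\sum_{j=0}^{\ord_\ell(b_\g)}\ell^j\bigl(1+\frac{2-e_\ell}\ell\,\delta(j>0)\bigr)&\text{if $\g$ is elliptic over $\Q_\ell$.}\end{cases}\]
\item For $p|N$, $\Phi_p(\g)=0$ if $\g$ is hyperbolic over $\Q_p$. For $p|\frac TM$, $\Phi_p(\g)=0$ unless
\begin{equation}\label{double}
P_\g(X)\equiv(X-z)^2\bmod p\quad\text{for some }z\in\F_p^*.
\end{equation}
\end{enumerate}
In the remaining cases, assume that $\g$ is elliptic over $\Q_p$.
\begin{enumerate}\setcounter{enumi}{3}
\item Let $p|S$ and $\sigma_p=\sigma_\nu$. If \eqref{double} holds, then $\Phi_p(\g)=-2\ol{\w_p(z)}$. Otherwise $P_\g$ has a root $x\in\F_{p^2}-\F_p$, and $\Phi_p(\g)=-\ol{\nu(x)}-\ol{\nu^p(x)}$.
\item Let $p|M$ and $\sigma_p=\sigma_t^\zeta$. Then, an empty sum being $0$,
\[\Phi_p(\g)=\ol\zeta\sum_{\substack{y\in\F_p^*\\ y^2=-pt/\n M}}\w_p(y)\,\psi\Bigl(-y\,\frac{rM}p\Bigr).\]
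\item Let $p|\frac TM$ and $\sigma_p=\sigma_t^\zeta$. If \eqref{double} holds, then
\[\Phi_p(\g)=\frac{\ol{\w_p(z)}}p\sum_{j=1}^{\ord_p(\Delta_\g)}\sum_{c\bmod p}\mathcal N_\g(c,j)\sum_{y\in\F_p^*}\psi\Bigl(\frac{yc}z\Bigr)\psi\Bigl(-\frac t{yz}\Bigr)^{\delta(j=1)},\]
where $\mathcal N_\g(c,j)=\#\{b\bmod p^{j+1}\,|\,P_\g(b)\equiv cp^j\bmod p^{j+1}\}$.
\end{enumerate}
\end{theorem}

\noindent{\em Remarks:} 1. In \cite{K}, $\Phi(\g)$ arises as a global orbital integral. We have no need for that integral, and take \eqref{Phi} as the definition.

2. The trace and dimension formulas for supercuspidals of any conductor, \cite[Theorems 4.2 and 7.1]{K}, are proven below as Theorems \ref{general} and \ref{dim}.

\subsection{The method and related work}

The proof in \cite{K} has three large components, and we replace each of them.
\begin{itemize}
\item It begins with the adelic Arthur--Selberg trace formula, relying on \cite{KL} for convergence and for the archimedean orbital integrals. We instead write the nonscalar part of the classical kernel as an exact form (\S\ref{tf}). The elliptic terms are residues, and there is one boundary term, which tends to $0$. Hyperbolic and unipotent conjugacy classes are never enumerated.
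\item It obtains the first factor of \eqref{Phi} from Tate's thesis by comparing Haar measures, \cite[\S4.7]{K}. Here this factor and the product over primes both come from sorting lattices by ideal class (Proposition \ref{factor}).
\item It integrates cell by cell over the Cartan and affine Bruhat decompositions at each $p|N$, \cite[\S6]{K}, adapting a method of Palm \cite{P}. We read off the values from the tree fixed by $\g$, using the single relation \eqref{euler}. The prime $2$ needs no separate treatment.
\end{itemize}
Beyond elementary facts, we quote only the reproducing formula \eqref{repro}, the correspondence \eqref{decomp} between newforms and representations, and the construction of supercuspidals by compact induction, including the character table \eqref{table}.

Several of the ideas are classical. The kernel is the one used by Selberg; see \cite{Z} and \cite[Chapter 6]{Mi}. Obtaining elliptic terms as residues at fixed points goes back to Eichler \cite{Ei}. (An algebraic approach to trace formulas on congruence subgroups is given in \cite{Po}, \cite{PZ}.) The idea of isolating $S_k(\widehat\sigma)$ with a test function made from the inducing data is taken from \cite{K}. For orbital integrals as counts on the tree see \cite[\S5]{Ko2}, and for the use of Euler characteristics of fixed sets see \cite[\S2]{Ko1}. Kloosterman sums are known to occur in the characters of simple supercuspidals, \cite{Oi}. Finally, the closed form \eqref{closed}, and the telescoping sum that connects it with part (6) of the theorem, appear in the corrected version of \cite[\S6.3]{K}.

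\section{Notation and measures}\label{notation}

Let $G=\GL_2$, with center $Z$. Put $G_p=G(\Q_p)$, $Z_p=Z(\Q_p)$, $K_p=G(\Z_p)$, $K=G(\Zhat)$ and $\Gamma=\SL_2(\Z)$. Haar measures are normalized so that $\Z_p$, $K_p$ and $Z_pK_p/Z_p$ have measure $1$. A matrix is {\bf elliptic} (resp. {\bf hyperbolic}) over $\Q_p$ if its characteristic polynomial is irreducible (resp. has two distinct roots) there.

We write $\tau=x+iy$ for a point of the upper half-plane $\HH$, and $d\mu=y^{-2}dx\,dy$. The usual fundamental domain $\FF$ for $\Gamma$ has area $\pi/3$. Let $G(\Q)^+$ be the group of rational matrices of positive determinant. For $\g=\smat abcd\in G(\Q)^+$ we write $m=\det\g$ and $j(\g,\tau)=(c\tau+d)/\sqrt m$. Recall that $G(\Af)=G(\Q)^+K$ and $G(\Q)^+\cap K=\Gamma$.

Throughout, $k>2$. As in \cite{K}, a form $h\in S_k(N,\w')$ satisfies $h(\g\tau)=\w'(d)^{-1}(c\tau+d)^kh(\tau)$ for $\g\in\Gamma_0(N)$, and for $(\n,N)=1$,
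\[T_\n h(\tau)=\n^{k-1}\sum_{ad=\n,\ a>0}\ \sum_{b\bmod d}\w'(a)^{-1}d^{-k}h\Bigl(\frac{a\tau+b}d\Bigr).\]
Let $\w=\prod\w_p$ be the character of $\Af^*=\Q_{>0}\times\Zhat^*$ that is trivial on $\Q_{>0}$ and is given by $\w'$ on $\Zhat^*$.

Let $\Ak$ be the space of functions $\phi$ on $\HH\times G(\Af)$ that are right invariant under some open subgroup, are holomorphic in $\tau$, tend to $0$ for each $g$ as $y\to\infty$ with $x$ bounded, and satisfy
\[\phi(\g\tau,\g g)=j(\g,\tau)^k\phi(\tau,g)\qquad(\g\in G(\Q)^+).\]
Each $\phi(\cdot,g)$ is a classical cusp form, and the subspace $\Ak^U$ fixed by an open compact subgroup $U$ is finite dimensional. A form $h\in S_k(N,\w')$ determines $\phi_h\in\Ak$ with $\phi_h(\tau,\smat abcd)=\w'(d)h(\tau)$ for all $\smat abcd\in K$ with $N|c$. By the theory of newforms (\cite{Ca}, \cite[\S5]{Ge}), under right translation we have
\begin{equation}\label{decomp}
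\Ak\cong\bigoplus_h\ {\bigotimes_p}'\,\pi_{h,p},
\end{equation}
where $h$ runs over all normalized newforms of weight $k$. The summand for $h$ is irreducible and generated by $\phi_h$, and the level of $h$ is the product of the conductors of the $\pi_{h,p}$. For $f\in C_c^\infty(G(\Af))$ we have the finite rank operator
\[R(f)\phi(\tau,g)=\int_{G(\Af)}f(g')\phi(\tau,gg')\,dg'.\]

\section{A trace formula for cuspidal test functions}

In this section, $f\in C_c^\infty(G(\Af))$ is supported in $M_2(\Zhat)$ and satisfies
\begin{gather}
f(u^{-1}gu)=f(g)\qquad(u\in K),\label{inv}\\
\int_{\Af}f(\smat ab0d)\,db=0\qquad(a,d\in\Q^*).\label{cusp}
\end{gather}
Since the support is compact, the $\g\in G(\Q)^+$ with $f(\g)\ne0$ are integer matrices with only finitely many different determinants.

\subsection{The kernel}

For $\g\in G(\Q)^+$ and $\tau,w\in\HH$, define
\[D_\g(\tau,w)=(c\ol w+d)\tau-(a\ol w+b),\qquad
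\kappa_\g(\tau,w)=\frac{\sqrt m\,(w-\ol w)}{D_\g(\tau,w)}=\frac{w-\ol w}{(\tau-\g\ol w)\,j(\g,\ol w)}.\]
We write $D_\g(\tau)$ and $\kappa_\g(\tau)$ when $w=\tau$. The identity $\alpha\tau-\alpha w=(\tau-w)/(j(\alpha,\tau)j(\alpha,w))$ gives
\begin{equation}\label{rules}
\kappa_{\alpha\g}(\alpha\tau,w)=j(\alpha,\tau)\kappa_\g(\tau,w),\qquad
\kappa_\g(\tau,\alpha w)\,j(\alpha,w)=\kappa_{\g\alpha}(\tau,w)
\end{equation}
for $\alpha\in G(\Q)^+$. The reproducing formula \cite[\S6.2]{Mi} says that if $h$ is holomorphic on $\HH$ and $y^{k/2}h$ is bounded, then
\begin{equation}\label{repro}
h(\tau)=\frac{k-1}{4\pi}\int_\HH\kappa_1(\tau,w)^kh(w)\,d\mu(w),
\end{equation}
the integral converging absolutely.

\begin{lemma}\label{est}
Let $\g$ run over the integer matrices of a fixed determinant $m\ge1$.
\begin{enumerate}
\item For $y^2\ge2m$, we have $\sum_{c\ne0}|\kappa_\g(\tau)|^k\ll_{m,k}y^{2-k}$.
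\item For $w$ in a compact set and $\tau$ in a half-strip $|x|\le C$, $y\ge1/C$, the series $\sum_\g|\kappa_\g(\tau,w)|^k$ has a convergent majorant independent of $\tau$ and $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $cD_\g(\tau)=(c\tau-a)(c\ol\tau+d)+m$. In (1) the product has absolute value at least $2m$, so
\[|\kappa_\g(\tau)|\le\frac{4\sqrt m\,y}{|\tau-a/c|\,|c\tau+d|}.\]
Given $c$ and $d$, the congruence $ad\equiv m\bmod c$ confines $a$ to at most $m$ classes modulo $c$. Sum over $a$ and then $d$, using $\sum_{l\in\Z}|s+l|^{-k}\ll|\operatorname{Im}s|^{1-k}$ for $|\operatorname{Im}s|\ge1$. The result is $\ll y^ky^{1-k}\sum_{c\ne0}|cy|^{1-k}$, which proves (1).

The terms with $c=0$ are $O((1+|b|)^{-k})$ at any fixed point, so the series in (2) converges at $\tau=w=\tau_1:=i\sqrt{2m}$. For $\tau$ in a half-strip and any $s\in\HH$ we have $|\tau-\tau_1|\ll y\le|\tau-\ol s|$, and hence $|\tau_1-\ol s|\ll|\tau-\ol s|$. Since
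\[|D_\g(\tau,w)|=|cw+d|\,|\tau-\ol{\g w}|=|c\tau-a|\,|w-\ol{\g^{-1}\tau}|,\]
we may apply this in each variable to get $|D_\g(\tau,w)|\gg|D_\g(\tau_1,\tau_1)|$ uniformly in $\g$.
\end{proof}

\subsection{The trace formula}\label{tf}

Let $\Gamma_\g$ be the centralizer of $\g$ in $\Gamma$. When $\Delta_\g<0$, define $\theta_\g$ and $\Phi_\infty(\g)$ as in Theorem \ref{main}(1).

\begin{theorem}\label{stf}
With $\g$ running over the $G(\Z)$-conjugacy classes of integer matrices with $\Delta_\g<0$,
\[\tr R(f)=\frac{k-1}{24}\sum_{0\ne a\in\Z}\sgn(a)^kf(\smat a00a)+\sum_\g\frac{f(\g)}{|\Gamma_\g|}\,\Phi_\infty(\g).\]
\end{theorem}

\begin{proof}
{\em Step 1: the trace as an integral.} The $G(\Q)^+$-translates of $\FF\times K$ cover $\HH\times G(\Af)$ twice, up to a null set. Inserting \eqref{repro} into the definition of $R(f)$ and using \eqref{rules}, we find that $R(f)$ is integration over $(w,u)\in\FF\times K$ against
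\[\KK(\tau,g;w,u)=\frac{k-1}{8\pi}\sum_{\g\in G(\Q)^+}f(g^{-1}\g u)\,\kappa_\g(\tau,w)^k.\]
For fixed $g$, the $\g$ that occur have bounded denominators and finitely many determinants. As $\kappa_\g$ is unchanged by positive scaling of $\g$, Lemma \ref{est}(2) applies. So $\KK$ is holomorphic in $\tau$, and it tends to $0$ as $y\to\infty$ because each term does. By \eqref{rules}, $\KK(\,\cdot\,;w,u)$ therefore lies in $\Ak^U$, where $U$ is any open compact subgroup under which $f$ is left invariant.

Write $\KK=\sum_i\phi_i(\tau,g)c_i(w,u)$ for a basis $\{\phi_i\}$ of $\Ak^U$. Each $c_i$ is a finite linear combination of functions $\KK(\tau,g;\,\cdot\,)$, so it is integrable against every element of $\Ak$. Thus $\tr R(f)=\sum_i\int\phi_ic_i$ is the integral of $\KK$ over the diagonal. By \eqref{inv},
\begin{equation}\label{diag}
\tr R(f)=\frac{k-1}{8\pi}\int_\FF\ \sum_{\g\in G(\Q)^+}f(\g)\kappa_\g(\tau)^k\,d\mu(\tau).
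\end{equation}
For $\g=\smat a00a$ we have $\kappa_\g(\tau)=\sgn(a)$, and these terms give the first sum in the theorem.

{\em Step 2: the other terms are exact.} For nonscalar $\g$, let
\[Q_\g(\tau)=c\tau^2+(d-a)\tau-b,\qquad \eta_\g=\frac{\sqrt m\,\kappa_\g(\tau)^{k-1}}{Q_\g(\tau)}\,d\tau.\]
Direct calculation gives
\[\frac{\partial\kappa_\g(\tau)}{\partial\ol\tau}=\frac{Q_\g(\tau)\,\kappa_\g(\tau)^2}{4\sqrt m\,y^2},\qquad |D_\g(\tau)|^2=|Q_\g(\tau)|^2+4my^2.\]
Since $d\ol\tau\wedge d\tau=2i\,dx\wedge dy$, these imply respectively that
\begin{equation}\label{eta}
\frac{k-1}{8\pi}\kappa_\g^k\,d\mu=\frac1{4\pi i}\,d\eta_\g,\qquad\text{and}\qquad
\Bigl|\frac{\eta_\g}{d\tau}\Bigr|\le\frac{|\kappa_\g|^k}y\quad\text{when }|\kappa_\g|\le\tfrac12.
\end{equation}
Let $\eta=\sum f(\g)\eta_\g$, summed over the nonscalar $\g\in G(\Q)^+$. By \eqref{eta} and Lemma \ref{est}(2), on any compact set all but finitely many terms are smooth and form a uniformly convergent series. For $\alpha\in\Gamma$ we have $\kappa_{\alpha\g\alpha^{-1}}(\alpha\tau)=\kappa_\g(\tau)$ and $Q_{\alpha\g\alpha^{-1}}(\alpha\tau)=j(\alpha,\tau)^{-2}Q_\g(\tau)$. So $\eta$ is $\Gamma$-invariant, by \eqref{inv}.

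The form $\eta_\g$ is smooth on $\HH$ unless $\Delta_\g<0$. In that case $Q_\g=c(\tau-\tau_0)(\tau-\ol{\tau_0})$, where $\tau_0\in\HH$ is the fixed point of $\g$, and $c\tau_0+d=\sqrt m\,e^{i\theta}$ with $\theta=\sgn(c)\theta_\g$. Hence $\kappa_\g(\tau_0)=e^{i\theta}$ and $Q_\g'(\tau_0)=2i\sqrt m\sin\theta$, so that near $\tau_0$,
\[\eta_\g=\Bigl(\frac{\rho_\g}{\tau-\tau_0}+O(1)\Bigr)d\tau,\qquad\rho_\g=\frac{e^{i(k-1)\theta}}{2i\sin\theta}.\]
Also $\operatorname{Im}\tau_0\le\sqrt m$, so only finitely many terms of $\eta$ have a pole in $\FF$.

Truncate $\FF$ at a large height $Y$, remove hyperbolic discs of radius $\e$ about the poles, apply Stokes' theorem to each $\eta_\g$, and sum. The sides of $\FF$ cancel in pairs because $\eta$ is invariant. The arcs about the points of an orbit $\Gamma\tau_0$ have total angle tending to $4\pi/|\Gamma_{\tau_0}|$ as $\e\to0$. Moreover $\Gamma_{\tau_0}=\Gamma_\g$ for each nonscalar $\g$ fixing $\tau_0$. So as $\tau_0$ runs over orbit representatives, these $\g$ represent the $\Gamma$-conjugacy classes with $\Delta_\g<0$ once each. The nonscalar part of \eqref{diag} is therefore
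\begin{equation}\label{stokes}
-\sum_{\Gamma\text{-classes}}\frac{f(\g)}{|\Gamma_\g|}\,\rho_\g-\frac1{4\pi i}\lim_{Y\to\infty}\int_{iY-1/2}^{iY+1/2}\eta.
\end{equation}
Conjugation by $\Gamma$ preserves the sign of $c$, and conjugation by $\smat100{-1}$ reverses it. Thus each $G(\Z)$-class consists of two $\Gamma$-classes, whose values of $-\rho_\g$ add up to $\Phi_\infty(\g)$. This gives the second sum in the theorem.

{\em Step 3: the limit in \eqref{stokes} is zero.} The terms with $c\ne0$ contribute $O(Y^{1-k})$, by \eqref{eta} and Lemma \ref{est}(1). For the others, fix one of the finitely many possible diagonals $(a,d)$. The function $\beta(b)=f(\smat ab0d)$ on $\Z$ is periodic, say with period $q$, and it has mean zero by \eqref{cusp}. On the line $y=Y$, these terms of $\eta/d\tau$ add up to a constant multiple of
\[\frac1Y\sum_b\beta(b)\,F\Bigl(\frac{(d-a)x-b}Y\Bigr),\qquad F(s)=\frac1{(s+i(a+d))^{k-1}\,(s+i(d-a))}.\]
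If $a\ne d$, then $F$ is continuous on $\R$ and $F(s)\ll|s|^{-k}$. Over each residue class of $b$ modulo $q$, the Riemann sum $Y^{-1}\sum F$ then tends to $q^{-1}\int_\R F$, uniformly for $|x|\le\frac12$. Since $\beta$ has mean zero, the total tends to $0$. If $a=d$, the sum is over $b\ne0$. Here we use that $\beta$ is even, by \eqref{inv} with $u=\smat100{-1}$. So we may replace $F$ by its even part, which is continuous at $0$. Including the term $b=0$ now changes the sum by $O(1/Y)$, and the same argument applies.
\end{proof}

\subsection{Factorization of the elliptic terms}

Suppose now that $f=\prod f_\ell$, where each $f_\ell$ is supported in $M_2(\Z_\ell)$ and invariant under $K_\ell$-conjugation, and almost every $f_\ell$ is the characteristic function of $K_\ell$. Fix an integer matrix $\g$ with $\Delta_\g<0$. Let $\OO$ be the ring of integers of $E=\Q[\g]$, and put $E_\ell=E\otimes\Q_\ell$ and $\OO_\ell=\OO\otimes\Z_\ell$. For a lattice $L$ in $E$ or $E_\ell$, let $\g_L$ be the matrix of multiplication by $\g$ in a basis of $L$. It is well defined up to conjugation by $G(\Z)$ or $K_\ell$, and is unchanged when $L$ is scaled by $E^*$ or $E_\ell^*$. Call $L\subset E_\ell$ {\bf normalized} if $\OO_\ell L=\OO_\ell$, and define
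\begin{equation}\label{Phil}
\Phi_\ell(\g)=e_\ell\sum_{L\text{ normalized}}f_\ell(\g_L).
\end{equation}
Only lattices with $\g L\subseteq L$ contribute. By the next lemma, the sum is finite, and $\Phi_\ell(\g)=1$ for almost all $\ell$.

\begin{lemma}\label{count}
The number of normalized $L\subset E_\ell$ with $\g L\subseteq L$ is
\[1+\sum_{j=1}^{\ord_\ell(b_\g)}\ell^{j-1}\Bigl(\ell-\Bigl(\frac{d_E}\ell\Bigr)\Bigr).\]
\end{lemma}

\begin{proof}
Write $\OO=\Z[\e]$ with $\g\in\Z+b_\g\e$. Then $L$ is normalized if and only if $L+\e L=\OO_\ell$. Such an $L$ is not contained in $\ell\OO_\ell$, so $\OO_\ell/L$ is cyclic, say of order $\ell^j$. Further,
\[\g L\subseteq L\iff b_\g\e L\subseteq L\iff b_\g\OO_\ell\subseteq L\iff j\le\ord_\ell(b_\g).\]
For $j\ge1$, each of the $\ell+1$ lines in $\OO/\ell\OO$ is the image of $\ell^{j-1}$ sublattices with cyclic quotient of order $\ell^j$. By Nakayama's lemma, they are normalized exactly when the line is not an eigenline of $\e$. There are $1+(\frac{d_E}\ell)$ eigenlines.
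\end{proof}

\begin{proposition}\label{factor}
With $\g'$ running over the $G(\Z)$-classes of matrices with $P_{\g'}=P_\g$,
\[\sum_{\g'}\frac{f(\g')}{|\Gamma_{\g'}|}=\frac{h(E)}{w_E2^{\w(d_E)}}\prod_\ell\Phi_\ell(\g).\]
\end{proposition}

\begin{proof}
A rational matrix with polynomial $P_\g$ makes $\Q^2$ a one-dimensional $E$-vector space containing the lattice $\Z^2$. So, as in \cite{LM}, $L\mapsto\g_L$ identifies the $E^*$-orbits of lattices in $E$ with the $G(\Z)$-classes of such matrices. The stabilizer of $L$ in $E^*$ is $\Gamma_{\g_L}$, since norms from $E$ are positive.

Let $\mathfrak a$ run over representatives of the ideal classes. Each orbit contains lattices with $\OO L=\mathfrak a$ for exactly one $\mathfrak a$, and these form a single $\OO^*$-orbit, of size $w_E/|\Gamma_{\g_L}|$. Hence the left-hand side equals
\[\frac1{w_E}\sum_{\mathfrak a}\ \sum_{\OO L=\mathfrak a}f(\g_L).\]
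To give $L$ is to give its completions $L_\ell$, almost all equal to $\OO_\ell$. Since each $\mathfrak a_\ell$ is principal, the inner sum is $\prod_\ell e_\ell^{-1}\Phi_\ell(\g)$ for every $\mathfrak a$. Finally, $\prod e_\ell=2^{\w(d_E)}$.
\end{proof}

\begin{lemma}\label{orb}
If $\g$ is elliptic over $\Q_\ell$, or hyperbolic with eigenvalues $\lambda_1,\lambda_2$, then respectively
\[\Phi_\ell(\g)=\int_{G_\ell/Z_\ell}f_\ell(g^{-1}\g g)\,dg\qquad\text{or}\qquad
\Phi_\ell(\g)=\int_{\Q_\ell}f_\ell(\mat{\lambda_1}{(\lambda_1-\lambda_2)x}0{\lambda_2})\,dx.\]
\end{lemma}

\begin{proof}
The first integral is the sum of $f_\ell(\g_L)$ over lattices $L\subset E_\ell$ modulo $\Q_\ell^*$. If $\varpi$ is a uniformizer of $E_\ell$, these are represented once each by the $\varpi^iL$ with $L$ normalized and $0\le i<e_\ell$. In the second case $E_\ell=\Q_\ell\times\Q_\ell$. The normalized lattices represent the orbits of $\ell^\Z\times\ell^\Z$ on lattices once each, and so do the lattices with basis $(1,0),(x,1)$ for $x\in\Q_\ell/\Z_\ell$. In this basis $\g$ has the matrix shown.
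\end{proof}

\section{Traces on locally supercuspidal newforms}

Let $N>1$, and let $\w'$ be a character modulo $N$ with $\w'(-1)=(-1)^k$. For each $p|N$, let $\sigma_p$ be any supercuspidal representation of conductor $p^{\ord_p(N)}$ and central character $\w_p$. Fix $\n\ge1$ prime to $N$.

\subsection{The test function}

The vertices of the tree of $G_p$ are the homothety classes $[L]$ of lattices in $\Q_p^2$, and the neighbors of $[L]$ correspond to the lines in $L/pL$. Let $v_0=[\Z_p\oplus\Z_p]$ and $v_1=[\Z_p\oplus p\Z_p]$, and let $I\subset K_p$ be the group of matrices that are upper triangular modulo $p$. The stabilizers of the vertex $v_0$ and of the edge $\{v_0,v_1\}$ are $J=p^\Z J^\circ$, where respectively
\[J^\circ=K_p\qquad\text{and}\qquad J^\circ=I\cup\smat01p0I.\]
In both cases $J^\circ=\{g\in J\,|\,\ord_p(\det g)\in\{0,1\}\}$ and $\meas(J^\circ)=\meas(J/Z_p)$. This measure is $1$ or $2/(p+1)$ respectively.

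By Kutzko's theorem (\cite{Ku}, \cite[\S15]{BH}), $\sigma_p=\cInd_J^{G_p}\Lambda$ for one of these groups $J$ and an irreducible finite dimensional representation $\Lambda$ of $J$. We call $\sigma_p$ {\bf unramified} in the vertex case and {\bf ramified} in the edge case, and we let $T$ be the product of the $p|N$ with $\sigma_p$ ramified. The formal degree of $\sigma_p$ is
\begin{equation}\label{fd}
d_{\sigma_p}=\dim\Lambda/\meas(J^\circ).
\end{equation}
Let $\xi$ be the function equal to $\ol{\tr\Lambda}$ on $J^\circ$ and to $0$ elsewhere, and set
\[f_p(g)=\frac1{\meas(J^\circ)}\int_{K_p}\xi(u^{-1}gu)\,du.\]

\begin{lemma}\label{fp}
Let $p|N$.
\begin{enumerate}
\item If $\pi$ is an irreducible admissible representation of $G_p$ with central character $\w_p$, then $\tr\pi(f_p)=\delta(\pi\cong\sigma_p)$.
\item $\int_{\Q_p}f_p(g\smat1x01)\,dx=0$ for all $g\in G_p$.
\end{enumerate}
\end{lemma}

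\begin{proof}
The set $J^\circ$ represents the compact group $J/p^\Z$. By orthogonality of characters and Frobenius reciprocity,
\[\tr\pi(f_p)=\dim\operatorname{Hom}_J(\Lambda,\pi)=\dim\operatorname{Hom}_{G_p}(\sigma_p,\pi),\]
which is (1). The function $\tr\Lambda$, extended by zero, is a finite sum of matrix coefficients of $\sigma_p$. So on the set $\ord_p(\det g)\in\{0,1\}$, which contains its support, $\ol{f_p}$ agrees with such a sum. Matrix coefficients of $\sigma_p$ are compactly supported modulo $Z_p$, so $v\mapsto\int\langle\sigma_p(g\smat1x01)v,v'\rangle\,dx$ is a well defined functional. It is invariant under the matrices $\smat1x01$, and hence zero, because the Jacquet module of $\sigma_p$ vanishes.
\end{proof}

For $\ell\nmid N$, let $f_\ell$ be the characteristic function of $\{g\in M_2(\Z_\ell)\,|\,\det g\in\n\Z_\ell^*\}$. Let $f$ be the product of all the local functions. It satisfies \eqref{inv} and \eqref{cusp}, and
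\begin{equation}\label{central}
f(ug)=\ol{\w(u)}f(g)\qquad(u\in\Zhat^*).
\end{equation}

\begin{proposition}\label{spec}
$\tr R(f)=\n^{1-k/2}\tr(T_\n|S_k(\widehat\sigma))$.
\end{proposition}

\begin{proof}
By \eqref{decomp}, $\tr R(f)=\sum_h\prod_\ell\tr\pi_{h,\ell}(f_\ell)$. Positive rational scalars act trivially on $\Ak$, so by \eqref{central} a nonzero term has central character $\w$. It is also unramified outside $N$. By Lemma \ref{fp}(1), only the newforms $h\in S_k(\widehat\sigma)$ remain, and each contributes the eigenvalue of $\prod_{\ell\nmid N}f_\ell$ on $\phi_h$. This operator is the sum of the right translations by the prime-to-$N$ parts of the matrices $\alpha=\smat d{-b}0a$, for $ad=\n$, $a>0$ and $b\bmod d$. Applying the transformation law with $\alpha^{-1}$, we see that the translate of $\phi_h$ has the value $\n^{k/2}d^{-k}\w'(a)^{-1}h(\frac{a\tau+b}d)$ at $(\tau,1)$. These values add up to $\n^{1-k/2}T_\n h(\tau)$.
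\end{proof}

\subsection{The trace of a Hecke operator}

\begin{theorem}\label{general}
With $\Phi(\g)$ defined by \eqref{Phi} and \eqref{Phil},
\[\n^{1-k/2}\tr(T_\n|S_k(\widehat\sigma))=\ol{\w'(\sqrt\n)}\,\frac{k-1}{12}\prod_{p|N}d_{\sigma_p}
+\sum_{M|T}\Bigl(\frac12\Phi(\g_{M,0})+\sum_{1\le r<\sqrt{4\n/M}}\Phi(\g_{M,r})\Bigr).\]
Parts (1)--(3) of Theorem \ref{main} hold in this generality. If $p|N$ and $\g=\g_{M,r}$ is elliptic over $\Q_p$, then
\begin{equation}\label{cells}
\Phi_p(\g)=\sum_{\substack{g\in G_p/J\\ g^{-1}\g g\in J}}\ol{\tr\Lambda(g^{-1}\g g)},
\end{equation}
a finite sum over the vertices (if $p\nmid T$) or edges (if $p|T$) stabilized by $\g$.
\end{theorem}

\noindent{\em Remarks:} 1. Let $v$ be a unit vector in $\Lambda\subset\sigma_p$. By Schur's lemma, the average of $d_{\sigma_p}\ol{\langle\sigma_p(g)v,v\rangle}$ under $J$-conjugation is $\ol{\tr\Lambda}/\meas(J^\circ)$. So by Lemma \ref{orb}, $\Phi_p(\g)$ is the orbital integral of this matrix coefficient, as in \cite[Theorem 4.2]{K}.

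2. In \cite{K}, the ramified supercuspidals are identified with those of odd conductor exponent. This is correct for representations of minimal conductor among their twists, and so in the setting of Theorem \ref{main}. A twist of a ramified supercuspidal can have even exponent, and the prime must then still be included in $T$; see Example \ref{twist}.

\begin{proof}
We combine Proposition \ref{spec} with Theorem \ref{stf}. Elements of $\smat01p0I$ have trace divisible by $p$. So if $\g\in G(\Q)^+$ and $f(\g)\ne0$, then $\det\g=\n M$ and $\tr\g=rM$ for some $M|T$ and $r\in\Z$. Such a $\g$ can be scalar only if $M=1$, $\n$ is a square, and $\g=\pm\sqrt\n$. In that case $f(\g)=\ol{\w'(\pm\sqrt\n)}\prod d_{\sigma_p}$, which gives the first term.

The condition $\Delta_\g<0$ reads $r^2<4\n/M$. For $\ell\nmid N$, $\Phi_\ell(\g_{M,r})$ is $e_\ell$ times the number in Lemma \ref{count}. This is $1$ if $\ell\nmid\Delta_\g$. When $\ell$ splits it is $\ell^{\ord_\ell(b_\g)}=|\Delta_\g|_\ell^{-1/2}$, and otherwise $(\frac{d_E}\ell)=e_\ell-2$. This proves part (2). By Proposition \ref{factor}, the classes with given $(M,r)$ contribute $\frac12\Phi(\g_{M,r})$. Replacing $\g$ by $-\g$ multiplies both $f(\g)$ and $\Phi_\infty(\g)$ by $(-1)^k$, so $r$ and $-r$ contribute equally. This proves the trace formula.

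Now let $p|N$. If $\g$ is hyperbolic over $\Q_p$, then $\Phi_p(\g)=0$ by Lemmas \ref{orb} and \ref{fp}(2). If $p|\frac TM$ and $\Phi_p(\g)\ne0$, then $\g$ is conjugate into $I$, so $P_\g$ has a nonzero root modulo $p$. By Hensel's lemma it is a double root, since $\g$ is not hyperbolic. This proves part (3). For elliptic $\g$, Lemma \ref{orb} gives
\[\Phi_p(\g)=\frac1{\meas(J/Z_p)}\int_{G_p/Z_p}\xi(g^{-1}\g g)\,dg.\]
The integrand is right $J$-invariant, and its support is compact by Lemma \ref{count}. This is \eqref{cells}.
\end{proof}

\section{The case $N=S^2T^3$: Proof of Theorem \ref{main}}\label{local}

It remains to evaluate \eqref{fd} and \eqref{cells} for conductors $p^2$ and $p^3$. Fix $p|N$ and a matrix $\g=\g_{M,r}$ that is elliptic over $\Q_p$.

\subsection{The fixed tree}

Suppose $p\nmid M$, so that $\g\in K_p$. The vertices fixed by $\g$ are the classes $[L]$ with $\g L\subseteq L$. There are finitely many by Lemma \ref{count}. They form a nonempty subtree $\mathcal X$, since $\g$ fixes the path between any two of them. The degree of $[L]$ in $\mathcal X$ is the number of eigenlines of $\g$ on $L/pL$. By Hensel's lemma, there are only two cases.

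If $P_\g$ is irreducible modulo $p$, then all degrees are $0$, and $\mathcal X=\{v_0\}$.

Otherwise \eqref{double} holds. Then $[L]$ has degree $p+1$ if $\g$ is scalar on $L/pL$, and is a leaf if not. Suppose there are $A$ vertices of degree $p+1$ and $B$ leaves. The tree has $A+B-1$ edges, so $(p+1)A+B=2(A+B-1)$. That is,
\begin{equation}\label{euler}
(p-1)A-B=-2.
\end{equation}

\subsection{Depth zero supercuspidals}

The supercuspidals of conductor $p^2$ are the representations $\sigma_\nu=\cInd_{Z_pK_p}^{G_p}\Lambda$. Here $\nu\ne\nu^p$ is a character of $\F_{p^2}^*$ agreeing with $\w_p$ on $\F_p^*$, and $\Lambda|_{K_p}$ is inflated from the cuspidal representation of $G(\F_p)$ attached to $\nu$. By \cite[\S6.4]{BH}, for $g\in G(\F_p)$,
\begin{equation}\label{table}
\tr\Lambda(g)=\begin{cases}(p-1)\w_p(z)&\text{if $g$ is the scalar $z$,}\\
-\w_p(z)&\text{if $g$ is not scalar and has a double eigenvalue $z$,}\\
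-\nu(x)-\nu^p(x)&\text{if $g$ has an eigenvalue $x\in\F_{p^2}-\F_p$.}\end{cases}
\end{equation}
In particular $d_{\sigma_\nu}=p-1$.

The sum \eqref{cells} is over the vertices of $\mathcal X$. If $P_\g$ is irreducible modulo $p$, its only term is $-\ol{\nu(x)}-\ol{\nu^p(x)}$. Otherwise it equals $\ol{\w_p(z)}\bigl((p-1)A-B\bigr)=-2\ol{\w_p(z)}$. This proves part (4).

\subsection{Simple supercuspidals}

Let $K'\subset I$ be the group of matrices with diagonal entries in $1+p\Z_p$. Given a unit $t$ and a number $\zeta$ with $\zeta^2=\w_p(tp)$, put $g_t=\smat0tp0$ and $H'=Z_pK'\cup g_tZ_pK'$. Let $\chi$ be the character of $H'$ with
\[\chi|_{Z_p}=\w_p,\qquad\chi(g_t)=\zeta,\qquad\chi(\smat ab{pc}d)=\psi(b+tc)\quad\text{on }K'.\]
The supercuspidals of conductor $p^3$ are the representations $\sigma_t^\zeta=\cInd_{H'}^{G_p}\chi$; see \cite{Ku}, \cite{KL2}. So $J$ is the edge stabilizer, and $\Lambda=\Ind_{H'}^J\chi$. The matrices $\smat y001$ for $y\in\F_p^*$ represent $J/H'$. Hence $\dim\Lambda=p-1$, the formal degree is $\frac{p^2-1}2$, and, with $\chi$ extended by zero,
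\begin{equation}\label{frob}
\tr\Lambda(\mat ab{pc}d)=\sum_{y\in\F_p^*}\chi(\mat a{b/y}{pcy}d).
\end{equation}

\subsubsection{The case $p|M$}

Write $\det\g=up$ and $\tr\g=vp$, so that $u$ is a unit. Then $\g$ is conjugate to $\smat{vp}1{-up}0$, which reverses the edge $\{v_0,v_1\}$. This matrix interchanges the two halves of the tree, so it stabilizes no other edge, and \eqref{cells} has a single term. After the substitution $y\mapsto-1/(uy)$, the matrices in \eqref{frob} are
\[\mat{vp}{-uy}{p/y}0=g_t\,y^{-1}\mat10{pvy/t}{-uy^2/t}.\]
Such a matrix lies in $H'$ exactly when $y^2\equiv-t/u\bmod p$, and $\chi$ then takes the value $\zeta\,\w_p(y)^{-1}\psi(vy)$. Summing and taking complex conjugates proves part (5).

\subsubsection{The case $p|\frac TM$}

Assume \eqref{double}. Lift $z$ to an integer and write $P_\g(z)=pc_0$. Since $p|P_\g'(z)$, the class of $c_0$ modulo $p$ does not depend on the lift. We claim that
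\begin{equation}\label{closed}
\Phi_p(\g)=\ol{\w_p(z)}\Bigl[\sum_{y\in\F_p^*}\psi\Bigl(\frac{c_0y-t/y}z\Bigr)-p\,\delta(p|c_0)\Bigr].
\end{equation}
As $\det\g$ is a unit, the conjugates of $\g$ in \eqref{cells} lie in $I$, and the sum is over the edges of $\mathcal X$. Let $\smat ab{pc}d$ be the conjugate belonging to one edge. Then $a\equiv d\equiv z\bmod p$, so by \eqref{frob} the edge contributes $\ol{\w_p(z)}$ times
\begin{equation}\label{edge}
\sum_{y\in\F_p^*}\psi\Bigl(-\frac{b/y+tcy}z\Bigr).
\end{equation}
From $P_\g(z)=(z-a)(z-d)-pbc$ we get $c_0\equiv-bc\bmod p$. At the two ends of the edge, $\g$ acts on $L/pL$ by $\smat zb0z$ and $\smat z0cz$. So the number of ends that are leaves equals the number of units among $b,c$.

If $p\nmid c_0$, then every edge joins two leaves, so $\mathcal X$ is a single edge. The substitution $y\mapsto1/(cy)$ in \eqref{edge} gives \eqref{closed}.

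If $p|c_0$, then no edge joins two leaves. So $B$ edges end in a leaf, and for these \eqref{edge} equals $-1$. For the other $A-1$ edges it equals $p-1$. By \eqref{euler}, the total is
\[(p-1)(A-1)-B=-1-p,\]
which is \eqref{closed} again.

Lastly, we check that the expression in part (6) equals \eqref{closed}. Omit the common factor $\ol{\w_p(z)}$. We have $\mathcal N_\g(c,1)=p\,\delta(c\equiv c_0)$, so the term $j=1$ is the sum over $y$ in \eqref{closed}. Let $\mathcal M(j)$ be the number of roots of $P_\g$ modulo $p^j$. Then $\mathcal N_\g(0,j)=\mathcal M(j+1)$ and $\sum_c\mathcal N_\g(c,j)=p\mathcal M(j)$. For $j\ge2$ the sum over $y$ is $p\,\delta(c\equiv0)-1$, so the $j$-th term is $\mathcal M(j+1)-\mathcal M(j)$. With $s=\ord_p(\Delta_\g)\ge1$, these terms add up to $\mathcal M(s+1)-\mathcal M(2)$, and $\mathcal M(2)=p\,\delta(p|c_0)$. If $p^{s+1}$ divided some $P_\g(b)$, then $P_\g'(b)^2=\Delta_\g+4P_\g(b)$ would have valuation $s$, and Hensel's lemma would give a root of $P_\g$ in $\Q_p$. Hence $\mathcal M(s+1)=0$. This proves part (6) and completes the proof of Theorem \ref{main}.\qed

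\section{The dimension formula, and two examples}

\begin{theorem}\label{dim}
In the setting of Theorem \ref{general} with $\n=1$,
\begin{multline*}
\dim S_k(\widehat\sigma)=\frac{k-1}{12}\prod_{p|N}d_{\sigma_p}+\frac12\Phi(\g_{T,0})+\frac{\delta(2|T)}2\Phi(\g_{T/2,0})\\
+\delta(T=2)\Phi(\g_{2,1})+\delta(T=3)\Phi(\g_{3,1})+\delta(T\in\{1,3\})\Phi(\g_{1,1}).
\end{multline*}
\end{theorem}

\begin{proof}
If $\Phi(\g_{M,r})\ne0$, then \eqref{double} holds for each $p|\frac TM$, so $p$ divides $\Delta_\g=M(r^2M-4)$. Since $T$ is square-free, $T/M$ divides $4-r^2M$. For $r=0$ this means $M\in\{T,T/2\}$. Otherwise $r=1$ and $M\le3$, and $(M,T)$ is one of $(1,1)$, $(1,3)$, $(2,2)$, $(3,3)$.
\end{proof}

\begin{example}
Take $N=8$, $k=4$ and $\n=3$, so that $t=1$ and $\zeta=\pm1$. The terms of Theorem \ref{main} that do not vanish are
\[\begin{array}{c||c|c|c|c|c}
(M,r)&(1,0)&(1,2)&(2,0)&(2,1)&(2,2)\\\hline
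\Delta_\g&-12&-8&-24&-20&-8\\\hline
\Phi(\g)&-1&-1/6&\zeta&-\zeta/3&-5\zeta/6
\end{array}\]
Hence $\tr(T_3|S_4(\sigma_1^\zeta))=-2-2\zeta$. This agrees with the fact that the only newform of weight $4$ and level $8$ is $q-4q^3-2q^5+\cdots$.
\end{example}

\begin{example}\label{twist}
For $N=5^3$ and trivial character, Theorem \ref{dim} gives $\dim S_k(\sigma_1^\zeta)=k-1+(-1)^{k/2}\zeta$. Twisting by a Dirichlet character of conductor $25$ preserves this dimension and raises the level to $5^4$. The terms with $M=1$ involve only $\Lambda|_I$, which does not depend on $\zeta$. So the term with $M=5$ is needed at level $5^4$, although the exponent is even.
\end{example}

\end{document}
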